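\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\db}{\bar\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\hM}{\widehat{M}}
\newcommand{\chM}{\check{M}}
\newcommand{\ovM}{\overline{M}}
\newcommand{\ovL}{\overline{L}}
\newcommand{\hS}{\widehat{\Sigma}}
\newtheorem{theo}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{theointro}{Theorem}
\renewcommand{\thetheointro}{\Alph{theointro}}
\theoremstyle{remark}
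\newtheorem*{remark*}{Remark}

\title[Scalar-flat K\"ahler ruled surfaces]{Scalar-flat K\"ahler ruled surfaces by an energy estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Rollin and Singer that the iterated blow-up of a stable parabolic ruled surface over a hyperbolic orbifold base admits a scalar-flat K\"ahler metric, as does every further blow-up. The gluing argument rests on one scale-invariant inequality for the $\db$-operator. It uses no weighted function spaces and no Fredholm theory on non-compact spaces. The only local model required has an elementary K\"ahler potential, and its properties are checked directly.
\end{abstract}

\maketitle

\section{Introduction}

Rollin and Singer \cite{RS} obtained a large family of compact scalar-flat K\"ahler (SFK) surfaces by resolving the singularities of orbifold ruled surfaces. Among them is a $10$-point blow-up of $\CP^2$. Three methods are now available for putting metrics on such resolutions:
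\begin{itemize}
\item The original one \cite{RS} glues in the asymptotically locally euclidean (ALE) metrics of Calderbank and Singer \cite{CS}, solves the hermitian anti-self-duality equation in weighted H\"older spaces, and returns to K\"ahler metrics by a theorem of Boyer.
\item The method of Arezzo and Pacard \cite{AP} works directly with the scalar curvature equation. Its streamlined versions \cite{Sz,BR}, with the ALE metrics of \cite{CS} or \cite{AR}, give the shortest earlier proof known to us. They depend on the mapping properties of a fourth-order operator in weighted spaces, on the ALE space and on the punctured orbifold.
\item The variational method of Boucksom, Jonsson and Trusiani \cite{BJT} avoids gluing, but relies on pluripotential theory and on the existence theorem of Chen and Cheng \cite{CC}.
\end{itemize}
The purpose of this paper is to give a more elementary proof. The result to be proved is the following; it is Theorem~D of \cite{RS}, together with the assertion about blow-ups made there in Theorem~2.1.2.

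\begin{theointro}[Rollin--Singer]\label{thmA}
Let $P_1,\dots,P_k$ be distinct points of a compact Riemann surface $\hS$ of genus $g$, and let $\rho:\pi_1(\hS\setminus\{P_j\})\to\SU(2)/\ZZ_2$ be a homomorphism. Suppose that
\begin{enumerate}
\item $\rho$ sends a small loop around $P_j$ to an element of finite order $q_j$;
\item $2-2g-\sum_j(1-1/q_j)<0$;
\item the image of $\rho$ has no common fixed point in $\CP^1$.
\end{enumerate}
Let $\hM_\rho$ be the minimal resolution of the orbifold ruled surface $(\HH^2\times\CP^1)/\pi_1^{orb}$ defined by $\rho$. Then $\hM_\rho$ admits a SFK metric, and so does every surface obtained from it by finitely many blow-ups.
\end{theointro}

The version for stable parabolic ruled surfaces is Theorem~\ref{thmB} below, and we prove it too. The simplification comes from three observations, all special to complex dimension $2$.

First, the inequality
\begin{equation}\label{key}
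\|X\|_{L^4}\leq C\|\db X\|_{L^2}
\end{equation}
for vector fields is invariant under scaling, and survives any uniformly equivalent change of hermitian metric. It therefore passes from the orbifold and the ALE space to their connected sum in a few lines. Applied to gradients, it shows that the linearized operator is uniformly positive. This replaces the whole of the weighted linear theory.

Second, the nonlinear part of the equation $\Ric\wedge\omega=0$ is $\ddb$ of a \emph{pointwise} function of the change in the metric. Once the exceptional curve is scaled to unit size, the equation can be solved by contraction in the ordinary norm of $L^2\cap C^{2,1/2}$.

Third, the argument applies equally to orbifolds, so we may extract one exceptional curve at a time. A single family of ALE metrics then serves for both resolutions and blow-ups, and its K\"ahler potential is a sum of four elementary terms.

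\subsection*{Outline}

The geometric construction is that of \cite{RS}, which extends an idea of Burns and de Bartolomeis \cite{BB}. We give it, with proofs, in \S\S2--3. The gluing theorem is proved in \S4 and the ALE metrics are constructed in \S5. Apart from textbook elliptic theory and toric geometry, we quote only the uniformization of orbifold Riemann surfaces and, for Theorem~\ref{thmB}, the theorem of Mehta and Seshadri. Both are also used in \cite{RS}.

Several ingredients are borrowed. Resolution by successive weighted blow-ups is used by Apostolov and Rollin \cite{AR}; see also Lock and Viaclovsky \cite{LV}. The existence of the ALE metrics is proved in \cite{AR}, and our formulae come from the two-centre case of the toric ansatz of \cite{J1,CS}. Patching conformally invariant estimates with a logarithmic cut-off is a standard device of gauge theory \cite[Chapter~7]{DK}. Fine \cite{Fi} bounds the Lichnerowicz operator by way of $\db$ on vector fields, in an adiabatic setting. Unweighted norms and equations in divergence form appear in Joyce's gluing constructions \cite{J2}, and Donaldson \cite{Do} gives an elementary treatment of Kummer surfaces in a similar spirit. Lemma~\ref{first} is a limiting argument of the kind used in \cite{Sz,BR}. The use of the Ricci form to adjust the K\"ahler class is in the spirit of a suggestion of LeBrun recorded in \cite{AP}. What we believe to be new is the combination in \S4, which makes weights unnecessary.

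\section{Parabolic ruled surfaces}

Let $\chM=\PP(E)\to\hS$ be a geometrically ruled surface. Following \cite{RS}, a \emph{parabolic structure} consists of points $Q_j\in\chM$ lying over distinct points $P_j\in\hS$, with weights $\alpha_j=p_j/q_j\in\,]0,1[$ in lowest terms. It is \emph{stable} if every holomorphic section $S$ satisfies
$$
\mu(S):=S^2+\sum_{Q_j\notin S}\alpha_j-\sum_{Q_j\in S}\alpha_j>0 .
$$

We recall the Hirzebruch--Jung resolution \cite[\S2.6]{Fu}. For coprime $p,q$ let $\Gamma_{p,q}\subset U(2)$ be generated by $\mathrm{diag}(e^{2\pi i/q},e^{2\pi ip/q})$. If $0<p<q$, then $\CC^2/\Gamma_{p,q}$ is the toric surface of the cone spanned by $(0,1)$ and $(q,-p)$. Its minimal resolution is obtained by inserting the ray $(1,0)$ and then minimally resolving the cone spanned by $(1,0)$ and $(q,-p)$. Starting from the curve of $(1,0)$, the exceptional curves have self-intersections $-e_1,\dots,-e_n$, where
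$$
q/p=[e_1,\dots,e_n]:=e_1-1/(e_2-\cdots-1/e_n),\qquad e_i\geq2 .
$$

\subsection{The iterated blow-up}

Fix a parabolic point $Q$ of weight $p/q$, and let $F$ be the fibre through it. Choose coordinates $(x,y)\in\Delta\times\CP^1$ near $F$, where $\Delta$ is a disc, with $Q=(0,0)$. This neighbourhood lies in the toric surface $\CC\times\CP^1$, whose fan has rays $(0,\pm1)$ and $(1,0)$; the last corresponds to $F$. Let $\ovL$ be the part over $\Delta$ of the toric surface with rays $(0,\pm1)$ and $(q,p)$.

As long as $(q,p)$ is interior to a $2$-dimensional cone of the fan of $\CC\times\CP^1$, blow up the corresponding point. This inserts the sum of the two generators of the cone, and performs one subtraction of Euclid's algorithm on the coordinates of $(q,p)$ in that basis. Hence the process ends, with the insertion of $(q,p)$. The first centre is $Q$ and the others are nodes of the fibre. Doing this at each $Q_j$ defines $\hM\to\chM$.

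\begin{prop}\label{chain}
Over $\Delta$, the surface $\hM$ is the minimal resolution of $\ovL$. Its central fibre is a chain of rational curves with self-intersections
$$
-e_1,\dots,-e_n,\,-1,\,-e'_l,\dots,-e'_1,
$$
where $q/p=[e_1,\dots,e_n]$, $q/(q-p)=[e'_1,\dots,e'_l]$, and the first curve is the proper transform of $F$.
\end{prop}

\begin{proof}
The final fan is smooth and refines that of $\ovL$. Each centre after the first lies on the preceding exceptional curve, and the first two lie on $F$ or its proper transform. So every component except the last one created has self-intersection at most $-2$, and the resolution is minimal. The map $(m,n)\mapsto(m,-n)$ takes the lower cone of $\ovL$ to the cone of $\Gamma_{p,q}$ and fixes $(1,0)$. The map $(m,n)\mapsto(m,n-m)$ takes the upper cone to that of $\Gamma_{q-p,q}$. This gives the self-intersections.
\end{proof}

The chain determines the sequence of centres, as one sees by repeatedly contracting its $(-1)$-curve. Thus $\hM$ is the iterated blow-up of \cite{RS,RS2}.

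\begin{theo}[Rollin--Singer]\label{thmB}
Let $\chM\to\hS$ be a stable parabolic ruled surface with $\chi(\hS)-\sum_j(1-1/q_j)<0$. Then $\hM$ admits a SFK metric, and so does every surface obtained from it by finitely many blow-ups.
\end{theo}

For example, take four points of $\CP^1\times\CP^1$ with weights $\frac12,\frac12,\frac12,\frac13$, no two on the same fibre of either projection. A constant section has $\mu\geq\frac{11}6-1$, and any other section has $\mu\geq2-\frac{11}6$. There are $2+2+2+3$ blow-ups, so $\hM$ is a SFK $10$-point blow-up of $\CP^2$, as in \cite{RS}.

\begin{remark*}
We orient the chain as in \cite[\S3.1]{RS2}. The wording of \cite[Proposition~2.1.1]{RS} places the first exceptional curve, instead of $F$, at the end labelled $-e_1$, and this cannot be what is meant. Indeed, three points of weight $1/4$ on the diagonal of $\CP^1\times\CP^1$ satisfy the hypotheses of the theorem. With the opposite orientation, twice the proper transform of the diagonal, plus the proper transforms of the three first exceptional curves, would be an effective anticanonical divisor. This excludes a SFK metric.
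\end{remark*}

\section{The scalar-flat K\"ahler orbifold}

\subsection{Orbifold ruled surfaces}

Let $\rho$ be as in Theorem~\ref{thmA}; points with $q_j=1$ may be discarded. By (2) and uniformization (see \cite{Tr}), the orbifold obtained by giving $P_j$ the order $q_j$ is $\HH^2/G$, where $G=\pi_1^{orb}$ is a cocompact Fuchsian group. By (1), $\rho$ factors through $G$. Put
$$
\ovM_\rho=(\HH^2\times\CP^1)/G .
$$
The stabilizer in $G$ of a point over $P_j$ is cyclic of order $q_j$, and acts faithfully on $\CP^1$ by rotations. So $\ovM_\rho$ has two isolated cyclic singularities over each $P_j$, and no others.

\begin{prop}\label{ms}
Under the hypotheses of Theorem~\ref{thmB}, there is a homomorphism $\rho$ as in Theorem~\ref{thmA} with $\hM\cong\hM_\rho$.
\end{prop}

\begin{proof}
We use the Mehta--Seshadri theorem (\cite{MS}; see \cite{Bi} for arbitrary genus) in the following form. A stable parabolic bundle $E$ of rank $2$ and parabolic degree $0$ has an irreducible flat unitary connection away from the marked points, inducing its holomorphic structure. Near a marked point $x=0$ with weights $\beta\leq\gamma$, there is a multivalued flat unitary frame $f_1,f_2$ such that $x^\gamma f_1,x^\beta f_2$ is a holomorphic frame of $E$; the first vector spans the flag at $x=0$ if $\beta<\gamma$.

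Give $E$ the flag $Q_j$ and weights $0,\alpha_j$ at $P_j$. To make the parabolic degree zero, add one more marked point with two equal weights, and twist by a line bundle. This point has no effect on the flat structure of $\PP(E)$. If $S=\PP(\mathcal L)$ is a section, then $S^2=\deg E-2\deg\mathcal L$, so $\mu(S)$ is twice the difference between the parabolic slopes of $E$ and $\mathcal L$. Hence $E$ is stable. Let $\rho$ be the projective holonomy, which satisfies (3).

Near a parabolic point of weight $p/q$, the holomorphic frame gives coordinates $(x,y)$ with $Q=(0,0)$, in which $v=yx^{-p/q}$ is a flat fibre coordinate. In particular the local holonomy has order $q$. Thus $\chM$ and $\ovM_\rho$ agree away from the marked fibres, and near such a fibre $\ovM_\rho$ is the $\ZZ_q$-quotient of the space with coordinates $(u,v)$, where
$$
x=u^q,\qquad y=u^pv .
$$
These formulae identify the quotient with $\ovL$, by the identity map in the coordinates $(x,y)$ for $x\neq0$. Now apply Proposition~\ref{chain}.
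\end{proof}

The same local formulae show that every $\hM_\rho$ is an iterated blow-up of a $\CP^1$-bundle over $\hS$.

\subsection{The metric and holomorphic vector fields}

Call a compact connected complex orbifold surface \emph{admissible} if its singularities are isolated and cyclic, it has no non-zero holomorphic vector field, and it carries a SFK orbifold metric that is not Ricci-flat.

\begin{prop}\label{start}
The orbifold $\ovM_\rho$ is admissible.
\end{prop}

\begin{proof}
The product of the metrics of curvature $-1$ and $+1$ is $G$-invariant, SFK and not Ricci-flat. A holomorphic vector field on $\ovM_\rho$ lifts to an invariant one on $\HH^2\times\CP^1$. Its first component is constant along $\CP^1$, so is an invariant holomorphic field $V$ on $\HH^2$. The function $|V|$ attains its maximum, while $\log|V|$ is strictly subharmonic where $V\neq0$. So $V=0$. The second component is a holomorphic map $\HH^2\to\mathfrak{sl}_2(\CC)=\RR^3\otimes\CC$, equivariant for the action of $\rho$ by rotations. Its norm attains its maximum, so it is constant. Its real and imaginary parts are then fixed vectors in $\RR^3$, and they vanish by (3).
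\end{proof}

\section{Scalar-flat metrics on weighted blow-ups}

\subsection{The gluing theorem}

For coprime integers $1\leq p\leq q$, put $a=1/q$, $b=p/q$ and
$$
Y=\{(w,x,y)\in\CC^3:(x,y)\neq0\}/\CC^*,\qquad t\cdot(w,x,y)=(t^{-q}w,tx,t^py).
$$
The map $\zeta=(w^ax,w^by)$ from $Y$ to $\CC^2/\Gamma_{p,q}$ contracts the curve $w=0$ and is an isomorphism elsewhere. The chart $x=1$ is $\CC^2$. The chart $y=1$ is $\CC^2/\ZZ_p$, with $\ZZ_p$ acting freely away from the origin.

If $q=1$, then $Y$ is the ordinary blow-up of $\CC^2$. If $q>1$, it is obtained by inserting the ray $(1,0)=a(q,-p)+b(0,1)$, which is the first step of the Hirzebruch--Jung resolution. In that case $Y$ has the same minimal resolution as $\CC^2/\Gamma_{p,q}$, and its only possible singular point has order $p<q$.

If $O$ is a point of an orbifold $M$ with local model $\CC^2/\Gamma_{p,q}$, then replacing this model by $Y$ gives a \emph{weighted blow-up} of $M$ at $O$. Smooth points are allowed, with $p=q=1$.

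\begin{theo}\label{glue}
An admissible orbifold $M$ has an admissible weighted blow-up $M'$ at any point $O$.
\end{theo}

The local model is supplied by the next result, proved in \S5.

\begin{prop}\label{ale}
There is a SFK orbifold metric $\omega_Y$ on $Y$, given for $\zeta\neq0$ by $\omega_Y=\ddb(|\zeta|^2+\psi)$, where for some constant $m$ and all $k\geq0$,
$$
\bigl|\partial^k(\psi-m\log|\zeta|^2)\bigr|\leq C_k|\zeta|^{-k}\qquad(|\zeta|\geq1).
$$
\end{prop}

Here and below $\partial^k$ denotes any coordinate derivative of order $k$. We write $\|\cdot\|_k$ for the $L^k$ norm, and fix a smooth cut-off function $\theta:\RR\to[0,1]$, equal to $1$ on $]-\infty,1]$ and to $0$ on $[2,\infty[$. Sets such as $\{|\zeta|\leq1\}\subset Y$ include the exceptional curve.

\subsection{The equation}

Let $\omega$ be any K\"ahler form on a surface, with Ricci form $\Ric$ and volume form $dV=\omega^2/2$. For a real $(1,1)$-form $\eta$ define $\Lambda\eta$ by $\eta\wedge\omega=(\Lambda\eta)\,dV$, so that
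\begin{equation}\label{square}
\eta\wedge\eta=\bigl((\Lambda\eta)^2-|\eta|^2\bigr)\,dV .
\end{equation}
Put $\Delta=\Lambda\ddb$ and $s=\Lambda\Ric$; this is half the scalar curvature.

If $\eta=\ddb u$ is small and $f=\log\bigl((\omega+\eta)^2/\omega^2\bigr)$, then $\omega+\eta$ has Ricci form $\Ric-\ddb f$. Since $\omega+\eta$ is closed,
\begin{equation}\label{eqn}
(\Ric-\ddb f)\wedge(\omega+\eta)=(s-Lu)\,dV-\ddb N(\eta),
\end{equation}
where
$$
Lu\,dV=\Delta^2u\,dV-\Ric\wedge\ddb u,\qquad N(\eta)=f\cdot(\omega+\eta)-(\Lambda\eta)\,\omega .
$$
In a unitary frame, $N$ is a universal smooth function of $\eta$. It vanishes to second order at $0$, because $f=\Lambda\eta+O(|\eta|^2)$.

Let $\cD u=\db\nabla^{1,0}u$. We have $Lu=\Delta^2u+\langle\Ric,\ddb u\rangle-s\Delta u$, while the Lichnerowicz formula \cite[\S4.1]{Sz} reads $\cD^*\cD u=\Delta^2u+\langle\Ric,\ddb u\rangle+\langle\partial s,\partial u\rangle$. So for real $u,v$, with $v$ compactly supported,
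\begin{equation}\label{lich}
\int vLu\,dV=\mathrm{Re}\int\bigl(\langle\cD u,\cD v\rangle+s\langle\partial u,\partial v\rangle\bigr)\,dV .
\end{equation}

\subsection{The approximate solution}

Let $\omega$ now be the SFK metric of $M$. There are uniformizing coordinates $z$ at $O$ in which the isotropy group is $\Gamma_{p,q}$ and
$$
\omega=\ddb(|z|^2+\varphi),\qquad\varphi=O(|z|^4).
$$
To see this, take an invariant potential in linearizing coordinates, normalize its hermitian quadratic part, diagonalize the group, and discard the pluriharmonic terms of degree at most $3$. The remaining cubic term is $2\,\mathrm{Re}\langle P(z),z\rangle$ with $P$ holomorphic, quadratic and equivariant; replace $z$ by $z+P(z)$. After multiplying $\omega$ by a large constant, we may assume that the chart contains $\{|z|\leq5\}$ and that $|\ddb\varphi|\leq1/4$ there, in the euclidean norm. Fix also $K\geq2$ such that $|\ddb\psi|\leq1/4$ for $|\zeta|\geq K$.

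Let $M'$ be the weighted blow-up in these coordinates. For large $R$, identify the part $\{|z|\leq5\}$ of $M'$ with the part $\{|\zeta|\leq5R\}$ of $Y$ by $\zeta=Rz$; dilations lift to $Y$. \emph{All constants below are independent of $R$.} Put $\varphi_R(\zeta)=R^2\varphi(\zeta/R)$ and
$$
\omega'_R=\begin{cases}
\omega_Y+\ddb\bigl((1-\theta(|\zeta|))\,\varphi_R\bigr)&\text{on }\{|\zeta|\leq R\},\\[2pt]
R^2\omega+\ddb\bigl(\theta(|\zeta|/R)\,(\psi-m\log R^2)\bigr)&\text{outside }\{|\zeta|\leq2\}.
\end{cases}
$$
On the overlap both expressions equal $\ddb(|\zeta|^2+\varphi_R+\psi)$. Let $r$ be the function equal to $1$ for $|\zeta|\leq1$, to $|\zeta|$ for $1\leq|\zeta|\leq R$, and to $R$ elsewhere. We claim that $\omega'_R$ is positive and that
\begin{equation}\label{error}
|s|\leq CR^{-2}r^{-2}.
\end{equation}
There are three regions.
\begin{enumerate}
\item[(I)] On $\{|\zeta|\leq K\}$ we have $\omega'_R=\omega_Y+O(R^{-2})$ in every $C^k$ norm. Hence $s=O(R^{-2})$.
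\item[(II)] On $\{K\leq|\zeta|\leq R\}$ we have $\omega'_R=\omega_0+A+B$, where $\omega_0$ is euclidean, $A=\ddb\varphi_R$ and $B=\ddb\psi$. Here $|A|,|B|\leq1/4$ and
$$
r^k|\partial^kA|\leq C_kr^2R^{-2},\qquad r^k|\partial^kB|\leq C_kr^{-2}.
$$
The metrics $\omega_0$, $\omega_0+A$ and $\omega_0+B$ are scalar-flat. Therefore
$$
s=\int_0^1\!\!\int_0^1\frac{\partial^2}{\partial t\,\partial t'}\,s(\omega_0+tA+t'B)\,dt\,dt' .
$$
After rescaling lengths by $r$, the integrand is bounded by a constant times the product of the $2$-jets of $A$ and $B$. Hence $r^2|s|\leq C\,r^2R^{-2}\cdot r^{-2}$.
\item[(III)] Outside $\{|z|<1\}$ we have $R^{-2}\omega'_R=\omega+O(R^{-2})$ in every $C^k$ norm of $\omega$. Hence $s=O(R^{-4})$.
\end{enumerate}
This proves the claim. It follows that $\int\Ric(\omega'_R)\wedge\omega'_R=O(1)$.

Next we make this integral vanish. Write $\Ric(\omega)=\ddb h$ in the chart, and set $\gamma=\Ric(\omega)-\ddb(\theta(|z|/2)h)$. This closed $(1,1)$-form vanishes for $|z|\leq2$, and $\omega'_R=R^2\omega$ on its support. By \eqref{square},
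\begin{equation}\label{gamma}
\int_{M'}\Ric(\omega'_R)\wedge\gamma=\int_M\Ric(\omega)^2=-\|\Ric(\omega)\|_2^2\neq0 .
\end{equation}
The class of the Ricci form does not depend on the metric. So there is a number $t_R=O(1)$ for which
$$
\omega_R=\omega'_R+t_R\gamma\qquad\text{satisfies}\qquad\int_{M'}s\,dV=0 .
$$
Statements (I)--(III) and \eqref{error} remain true for $\omega_R$. From now on all quantities on $M'$ refer to $\omega_R$. This metric is uniformly equivalent to $\omega_Y$ on $\{|\zeta|\leq R\}$ and to $R^2\omega$ outside $\{|\zeta|\leq1\}$. Moreover
\begin{equation}\label{sizes}
\mathrm{Vol}(M')\leq CR^4,\qquad\|s\|_{4/3}\leq CR^{-1},\qquad\|s\|_2\to0,\qquad\|\Ric\|_2\leq C .
\end{equation}
The bounds on $s$ come from integrating \eqref{error}. The last bound follows from \eqref{square}, since $\int\Ric^2$ does not depend on $R$.

Finally we record that the local geometry is bounded. Use a fixed finite uniformizing atlas of $Y$ in region (I), the coordinates $\zeta$ in (II), and $R$ times a fixed finite uniformizing atlas of $M$ in (III). For a small constant $c>0$, every point $x$ is the centre of a ball of radius $3c\,r(x)$ in one of these charts, on which the coefficients of $\omega_R$ satisfy
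\begin{equation}\label{bounded}
C^{-1}\leq(g_{j\bar l})\leq C,\qquad|\partial^kg_{j\bar l}|\leq C_k\,r(x)^{-k}.
\end{equation}
These balls map to $M'$ with bounded multiplicity. Let $B_x$ be the concentric ball of radius $c$. We write $|\cdot|_{k+1/2}$ for the ordinary $C^{k,1/2}$ norm of $\omega_R$. By \eqref{bounded} it is uniformly equivalent to the supremum of the euclidean norms over the balls $B_x$, or over their doubles $2B_x$.

\subsection{Linear theory}

\begin{lemma}\label{liouville}
A holomorphic function or vector field of class $L^4$ on $Y$ or on $\CC^2$ is zero.
\end{lemma}

\begin{proof}
Its components in the coordinates $\zeta$ are holomorphic on $\CC^2\setminus0$, hence entire by Hartogs' theorem. They lie in $L^4(\CC^2)$, so vanish by the mean value inequality.
\end{proof}

Fix a small ball $U\subset M$ disjoint from $\{|z|\leq5\}$. Means over $U$ are taken with respect to $\omega$.

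\begin{lemma}\label{sobolev}
For large $R$, inequality \eqref{key} holds on $(M',\omega_R)$, with $C$ independent of $R$, for all vector fields $X$ of type $(1,0)$ and for all functions $X$ with mean zero over $U$.
\end{lemma}

\begin{proof}
We first prove \eqref{key} for all compactly supported functions and vector fields on $Y$. For compactly supported functions on $\CC^2$, Sobolev's inequality and integration by parts give $\|X\|_4\leq C\|dX\|_2=C'\|\db X\|_2$. Apply this to the components of $(1-\theta(|\zeta|))X$, and apply the elliptic estimate for $\db$ to $\theta(|\zeta|)X$. With $Y_0=\{|\zeta|\leq2\}$, we get
\begin{equation}\label{garding}
\|X\|_4+\|\nabla X\|_{L^2(Y_0)}\leq C\bigl(\|\db X\|_2+\|X\|_{L^2(Y_0)}\bigr).
\end{equation}
Suppose $\|X_n\|_4=1$ and $\|\db X_n\|_2\to0$. By \eqref{garding} and Rellich's theorem, a subsequence converges in $L^2(Y_0)$. By \eqref{garding} again it converges in $L^4(Y)$. The limit is holomorphic and non-zero, contrary to Lemma~\ref{liouville}.

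The same argument, with $M$ in place of both $Y$ and $Y_0$, proves \eqref{key} on $M$. Indeed $M$ has no non-zero holomorphic vector field, and no non-zero holomorphic function with mean zero over $U$. In real dimension $4$ the two sides of \eqref{key} scale alike, so it holds for $R^2\omega$ with the same constant.

Now let $\beta=\theta(3\log r/\log R)$. This function is $1$ for $r\leq R^{1/3}$ and $0$ for $r\geq R^{2/3}$, and $\|d\beta\|_4\leq C(\log R)^{-3/4}$. Regard $\beta X$ as living on $Y$, and $(1-\beta)X$ as living on $M$. The operator $\db$ does not involve the metric, and the metrics are uniformly equivalent on the respective supports. Therefore
$$
\|X\|_4\leq\|\beta X\|_4+\|(1-\beta)X\|_4\leq C\bigl(\|\db X\|_2+\|d\beta\|_4\|X\|_4\bigr).
$$
For large $R$ the last term can be absorbed on the left.
\end{proof}

\begin{prop}\label{linear}
For large $R$, every real function $u\in C^{4,1/2}(M')$ satisfies
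\begin{gather}
\|du\|_4^2+\|\cD u\|_2^2+\|\ddb u\|_2^2\leq C\int uLu\,dV,\label{energy}\\
\|u-u(x)\|_{C^{4,1/2}(B_x)}\leq C\bigl(|Lu|_{1/2}+\|du\|_{L^4(2B_x)}\bigr)\qquad(x\in M').\label{schauder}
\end{gather}
Every $C^{0,1/2}$ function with integral zero is $Lu$ for some such $u$, unique up to a constant.
\end{prop}

\begin{proof}
Lemma~\ref{sobolev} for $X=\nabla^{1,0}u$, followed by \eqref{lich}, gives
$$
\|du\|_4^2\leq C\|\cD u\|_2^2\leq C\int uLu\,dV+C\|s\|_2\|du\|_4^2 .
$$
As $\|s\|_2\to0$, this bounds the first two terms of \eqref{energy}. For the third, use \eqref{square} and integrate by parts:
$$
\|\ddb u\|_2^2=\|\Delta u\|_2^2=\int uLu\,dV-\int\Ric\wedge i\partial u\wedge\db u .
$$
The last integral is bounded by $C\|\Ric\|_2\|du\|_4^2$, and \eqref{energy} follows.

Since $L$ annihilates constants, \eqref{schauder} is the interior Schauder estimate combined with the Poincar\'e inequality on $2B_x$. It is uniform by \eqref{bounded}. Finally, $L$ is a self-adjoint elliptic operator on a compact orbifold, and by \eqref{energy} its kernel consists of the constants.
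\end{proof}

Give real $(1,1)$-forms the norm
$$
\|\eta\|=\|\eta\|_2+|\eta|_{5/2}.
$$
For such a form $\Theta$, put $T\Theta=\ddb u$, where $Lu\,dV=\ddb\Theta$. Then $\int uLu\,dV=\int\Theta\wedge\ddb u$, so \eqref{energy} gives $\|du\|_4+\|\ddb u\|_2\leq C\|\Theta\|_2$. With \eqref{schauder} we obtain
\begin{equation}\label{T}
\|T\Theta\|\leq C\|\Theta\| .
\end{equation}

\subsection{Solution of the equation}

Let $u_0$ be the solution of $Lu_0=s$ with mean zero over $U$, and put $\eta_0=\ddb u_0$. We do not claim that $\|\eta_0\|$ is small, but the following is enough.

\begin{lemma}\label{first}
As $R\to\infty$, $\|\eta_0\|_2$ stays bounded and $|\eta_0|_{5/2}\to0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{sobolev} for functions, and by \eqref{sizes},
$$
\int u_0Lu_0\,dV\leq\|s\|_{4/3}\|u_0\|_4\leq CR^{-1}\|du_0\|_2\leq C\|du_0\|_4 .
$$
So \eqref{energy} shows that $\|du_0\|_4$, $\|\cD u_0\|_2$ and $\|\eta_0\|_2$ are bounded. The function $s$ tends to zero uniformly and is bounded in $C^1$, so $|s|_{1/2}\to0$. By \eqref{schauder}, it remains to prove that $\sup_x\|du_0\|_{L^4(2B_x)}\to0$.

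Suppose this fails along a sequence $R_n\to\infty$, at points $x_n$. Pass to a subsequence. If $r(x_n)$ is bounded, the points stay in a compact subset of $Z=Y$, and the metrics converge smoothly to $\omega_Y$ on compact sets. If $r(x_n)\to\infty$, then by \eqref{bounded} the metrics converge, in the charts centred at $x_n$, to a constant metric on $Z=\CC^2$. In this case let $\zeta$ denote euclidean coordinates on $Z$.

In either case, \eqref{schauder} shows that a subsequence of the functions $u_0-u_0(x_n)$ converges in $C^4$ on compact subsets of $Z$. The limit $u$ satisfies
$$
Lu=0,\qquad du\in L^4(Z),\qquad\cD u\in L^2(Z),\qquad du\not\equiv0 .
$$
For large $t$, let $c_t$ be the mean of $u$ on $A_t=\{t\leq|\zeta|\leq2t\}$, and put $v=\theta(|\zeta|/t)(u-c_t)$. By the Poincar\'e and H\"older inequalities on $A_t$,
$$
\|\cD v\|_{L^2(A_t)}\leq\|\cD u\|_2+C\bigl(t^{-1}\|du\|_{L^2(A_t)}+t^{-2}\|u-c_t\|_{L^2(A_t)}\bigr)\leq\|\cD u\|_2+C\|du\|_4 .
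$$
Since $Z$ is scalar-flat, \eqref{lich} now gives
$$
\int_{|\zeta|\leq t}|\cD u|^2\,dV\leq\|\cD u\|_{L^2(A_t)}\|\cD v\|_{L^2(A_t)}\longrightarrow0\qquad(t\to\infty).
$$
Thus $\nabla^{1,0}u$ is a non-zero holomorphic vector field in $L^4(Z)$, contrary to Lemma~\ref{liouville}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{glue}]
Because $N$ is a pointwise function vanishing to second order, \eqref{T} gives
\begin{equation}\label{quad}
\|TN(\eta)-TN(\eta')\|\leq C\bigl(|\eta|_{5/2}+|\eta'|_{5/2}\bigr)\,\|\eta-\eta'\|
\end{equation}
whenever $|\eta|_{5/2}$ and $|\eta'|_{5/2}$ are less than a fixed small constant. Taking $\eta'=0$ and using Lemma~\ref{first}, we find that
$$
\delta:=2\|TN(\eta_0)\|\leq C|\eta_0|_{5/2}\,\|\eta_0\|\longrightarrow0 .
$$
On the ball $\|\eta-\eta_0\|\leq\delta$, the map
$$
\eta\longmapsto\eta_0-TN(\eta)
$$
has Lipschitz constant at most $C(|\eta_0|_{5/2}+\delta)$, which is less than $1/2$ for large $R$. It moves the centre by $\delta/2$. So it preserves the ball and has a fixed point $\eta$, with $|\eta|_{5/2}\to0$.

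By construction $\eta=\ddb u$, where $u\in C^{4,1/2}$ and $Lu\,dV=s\,dV-\ddb N(\eta)$. Hence $\omega_R+\eta$ is positive, and it is scalar-flat by \eqref{eqn}. It is smooth, by Schauder estimates applied alternately to the second-order equations
$$
\ddb f\wedge(\omega_R+\eta)=\Ric\wedge(\omega_R+\eta),\qquad(\omega_R+\ddb u)^2=e^f\omega_R^2 .
$$
It is not Ricci-flat, since its Ricci class pairs non-trivially with $\gamma$ by \eqref{gamma}. Lemma~\ref{sobolev} shows that $M'$ has no non-zero holomorphic vector field. The singularities of $M'$ are isolated and cyclic, so $M'$ is admissible.
\end{proof}

\subsection{Proof of Theorems \ref{thmA} and \ref{thmB}}

Start from $\ovM_\rho$, which is admissible by Proposition~\ref{start}, and apply Theorem~\ref{glue} at a singular point for as long as there is one. Each step leaves the minimal resolution unchanged and decreases the sum of the orders of the singular points. So we arrive at $\hM_\rho$ after finitely many steps, and it is admissible. At smooth points Theorem~\ref{glue} concerns ordinary blow-ups, so any finite sequence of these, infinitely near or not, again gives an admissible surface. This proves Theorem~\ref{thmA}, and Theorem~\ref{thmB} follows by Proposition~\ref{ms}. \qed

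\begin{remark*}
The auxiliary gluing theorem of \cite{RS} also allows Ricci-flat orbifolds and parallel vector fields, and that of \cite{AP} holds in all dimensions. These cases do not arise here, and we have not treated them.
\end{remark*}

\section{The ALE scalar-flat K\"ahler metrics}

It remains to prove Proposition~\ref{ale}. Since $0<a,b\leq1$, there are unique functions $\sigma>0$ and $\tau\in[0,1]$ on $\CC^2\setminus0$ such that
\begin{equation}\label{st}
|\zeta_1|^2=\sigma^a(1+\sigma)^{1-a}\,\tau,\qquad|\zeta_2|^2=\sigma^b(1+\sigma)^{1-b}\,(1-\tau).
\end{equation}
Indeed, eliminating $\tau$ gives
\begin{equation}\label{implicit}
|\zeta_1|^2\sigma^{-a}(1+\sigma)^{a-1}+|\zeta_2|^2\sigma^{-b}(1+\sigma)^{b-1}=1,
\end{equation}
and the left side decreases from $\infty$ to $0$ with negative derivative in $\sigma$. Put $m=a+b-1$ and $\omega_Y=\ddb\phi$, where
\begin{equation}\label{potential}
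\phi=\sigma+ab\log\sigma-(1-a)(1-b)\log(1+\sigma)+(b-a)\tau .
\end{equation}
For $a=b=1$ this is the potential $|\zeta|^2+\log|\zeta|^2$ of the Burns metric.

\subsection{The scalar curvature}

Suppose first that $\zeta_1\zeta_2\neq0$. Put $\xi_j=\log|\zeta_j|^2$, and let subscripts on $\phi$ and $h$ denote derivatives in the $\xi_j$. From \eqref{st},
$$
d\xi_1=\frac{\sigma+a}{\sigma(1+\sigma)}\,d\sigma+\frac{d\tau}{\tau},\qquad
d\xi_2=\frac{\sigma+b}{\sigma(1+\sigma)}\,d\sigma-\frac{d\tau}{1-\tau}.
$$
Comparing with $d\phi=\frac{(\sigma+a)(\sigma+b)}{\sigma(1+\sigma)}\,d\sigma+(b-a)\,d\tau$, we read off
$$
\phi_1=(\sigma+b)\tau,\qquad\phi_2=(\sigma+a)(1-\tau).
$$
Let $W=(\sigma+a)\tau+(\sigma+b)(1-\tau)>0$. The hessian of $\phi$ in the $\xi_j$ is
$$
d\phi_1\,d\xi_1+d\phi_2\,d\xi_2=W\Bigl(\frac{d\sigma^2}{\sigma(1+\sigma)}+\frac{d\tau^2}{\tau(1-\tau)}\Bigr),
$$
so $\omega_Y$ is positive. We also have
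$$
d\phi_1\wedge d\phi_2=-W\,d\sigma\wedge d\tau,\qquad
d\xi_1\wedge d\xi_2=-\frac{W\,d\sigma\wedge d\tau}{\sigma(1+\sigma)\tau(1-\tau)} .
$$
Thus $\det(\phi_{jk})=\sigma(1+\sigma)\tau(1-\tau)$. Dividing by $|\zeta_1\zeta_2|^2$ gives
\begin{equation}\label{volume}
\omega_Y^2=e^{-mh}\,\omega_0^2,\qquad\text{where }h=\log\frac{\sigma}{1+\sigma},\quad\omega_0=\ddb|\zeta|^2 .
\end{equation}
In particular $\Ric(\omega_Y)=m\,\ddb h$. Since $\tau\,d\xi_1+(1-\tau)\,d\xi_2=W\,dh$, we have $h_1=\tau/W$ and $h_2=(1-\tau)/W$. Therefore
$$
h_1\,d\phi_2-h_2\,d\phi_1=-d\tau .
$$
The exterior derivative of this identity is $h_{11}\phi_{22}+h_{22}\phi_{11}-2h_{12}\phi_{12}=0$, which says that $\ddb h\wedge\omega_Y=0$. So $\omega_Y$ is scalar-flat.

\subsection{Smoothness}

Work in either uniformizing chart $x=1$ or $y=1$ of $Y$, and put $\sigma=|w|^2\kappa$. Then \eqref{implicit} becomes
$$
|x|^2\kappa^{-a}(1+|w|^2\kappa)^{a-1}+|y|^2\kappa^{-b}(1+|w|^2\kappa)^{b-1}=1 .
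$$
By the implicit function theorem, $\kappa$ is smooth and positive on the whole chart, including $w=0$. The first summand is $\tau$, so $\sigma$ and $\tau$ are smooth too. Hence $\phi-ab\log|w|^2$ is smooth, and $\omega_Y$ extends smoothly over $Y$.

In the chart, $\omega_0^2$ is a positive constant times $|w|^{2m}$ times the coordinate volume form, while $e^{-mh}|w|^{2m}=\kappa^{-m}(1+\sigma)^m$. By \eqref{volume}, $\omega_Y^2$ vanishes nowhere. By continuity, $\omega_Y$ is positive and scalar-flat everywhere.

\subsection{Asymptotics}

For $|\zeta|\geq1$ put $t=|\zeta|^{-2}$, $\nu=|\zeta_1|^2/|\zeta|^2$ and $\lambda=t\sigma$. Now \eqref{implicit} reads
$$
\nu\lambda^{-a}(t+\lambda)^{a-1}+(1-\nu)\lambda^{-b}(t+\lambda)^{b-1}=1 .
$$
So $\lambda$ is a smooth positive function of $(t,\nu)$ on the closed square $[0,1]^2$, and $\lambda=1$ when $t=0$. Again $\tau$ is the first summand. Since $m=ab-(1-a)(1-b)$, the function $\psi=\phi-|\zeta|^2$ satisfies
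$$
\psi-m\log|\zeta|^2=\frac{\lambda-1}{t}+ab\log\lambda-(1-a)(1-b)\log(t+\lambda)+(b-a)\tau .
$$
The right side is a smooth function of $(t,\nu)\in[0,1]^2$. The $k$-th derivatives of $t$ and $\nu$ in $\zeta$ are $O(|\zeta|^{-k})$, and Proposition~\ref{ale} follows. \qed

\begin{thebibliography}{BJT}

\bibitem[AR]{AR} V.~Apostolov and Y.~Rollin, \emph{ALE scalar-flat K\"ahler metrics on non-compact weighted projective spaces}, Math. Ann. \textbf{367} (2017); arXiv:1510.02226.

\bibitem[AP]{AP} C.~Arezzo and F.~Pacard, \emph{Blowing up and desingularizing constant scalar curvature K\"ahler manifolds}, Acta Math. \textbf{196} (2006), 179--228.

\bibitem[Bi]{Bi} O.~Biquard, \emph{Fibr\'es paraboliques stables et connexions singuli\`eres plates}, Bull. Soc. Math. France \textbf{119} (1991), 231--257.

\bibitem[BR]{BR} O.~Biquard and Y.~Rollin, \emph{Smoothing singular constant scalar curvature K\"ahler surfaces and minimal Lagrangians}, Adv. Math. \textbf{285} (2015), 980--1024.

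\bibitem[BJT]{BJT} S.~Boucksom, M.~Jonsson and A.~Trusiani, \emph{Weighted extremal K\"ahler metrics on resolutions of singularities}, arXiv:2412.06096.

\bibitem[BB]{BB} D.~Burns and P.~de Bartolomeis, \emph{Stability of vector bundles and extremal metrics}, Invent. Math. \textbf{92} (1988), 403--407.

\bibitem[CS]{CS} D.~M.~J.~Calderbank and M.~A.~Singer, \emph{Einstein metrics and complex singularities}, Invent. Math. \textbf{156} (2004), 405--443.

\bibitem[CC]{CC} X.~X.~Chen and J.~Cheng, \emph{On the constant scalar curvature K\"ahler metrics (II): existence results}, J. Amer. Math. Soc. \textbf{34} (2021), 937--1009.

\bibitem[Do]{Do} S.~K.~Donaldson, \emph{Calabi--Yau metrics on Kummer surfaces as a model gluing problem}, arXiv:1007.4218.

\bibitem[DK]{DK} S.~K.~Donaldson and P.~B.~Kronheimer, \emph{The geometry of four-manifolds}, Oxford University Press, 1990.

\bibitem[Fi]{Fi} J.~Fine, \emph{Constant scalar curvature K\"ahler metrics on fibred complex surfaces}, J. Differential Geom. \textbf{68} (2004), 397--432.

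\bibitem[Fu]{Fu} W.~Fulton, \emph{Introduction to toric varieties}, Princeton University Press, 1993.

\bibitem[J1]{J1} D.~D.~Joyce, \emph{Explicit construction of self-dual $4$-manifolds}, Duke Math. J. \textbf{77} (1995), 519--552.

\bibitem[J2]{J2} D.~D.~Joyce, \emph{Compact manifolds with special holonomy}, Oxford University Press, 2000.

\bibitem[LV]{LV} M.~T.~Lock and J.~A.~Viaclovsky, \emph{A sm\"org\aa sbord of scalar-flat K\"ahler ALE surfaces}, arXiv:1410.6461.

\bibitem[MS]{MS} V.~B.~Mehta and C.~S.~Seshadri, \emph{Moduli of vector bundles on curves with parabolic structures}, Math. Ann. \textbf{248} (1980), 205--239.

\bibitem[RS]{RS} Y.~Rollin and M.~Singer, \emph{Non-minimal scalar-flat K\"ahler surfaces and parabolic stability}, Invent. Math. \textbf{162} (2005), 235--270; arXiv:math/0404423.

\bibitem[RS2]{RS2} Y.~Rollin and M.~Singer, \emph{Construction of K\"ahler surfaces with constant scalar curvature}, J. Eur. Math. Soc. \textbf{11} (2009); arXiv:math/0412405.

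\bibitem[Sz]{Sz} G.~Sz\'ekelyhidi, \emph{An introduction to extremal K\"ahler metrics}, Graduate Studies in Mathematics 152, Amer. Math. Soc., 2014.

\bibitem[Tr]{Tr} M.~Troyanov, \emph{Prescribing curvature on compact surfaces with conical singularities}, Trans. Amer. Math. Soc. \textbf{324} (1991), 793--821.

\end{thebibliography}

\end{document}
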